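\documentclass[a4paper,10pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bk}{\mathbf{k}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Stable travelling stripes on flat terrain in a Klausmeier-type vegetation-autotoxicity model: a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
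\maketitle

\begin{abstract}
In singularly perturbed vegetation-water models, competition for water destabilises straight vegetation boundaries on flat terrain. We prove that \emph{autotoxicity} can overcome this instability, and we determine when it does. The setting is the Klausmeier-type model of Carter, Doelman, Iuorio and Veerman, with small diffusion ratio $\eps^2$ and long toxin lifetime $D$. In an explicit open parameter region, and for every period $P\in(0,\infty]$, the model has narrow travelling stripes of large amplitude. They are nonlinearly stable in the plane when $\eps D^2$ is below an explicit constant $K_P$, and transversely unstable when it is above. The threshold decreases with $P$, so the solitary stripe is the first to destabilise. Pulses with a superslow plateau are transversely unstable for every ordering of the small parameters. On the line, in contrast, all three known types of pulses are nonlinearly stable.
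\end{abstract}

\section{Introduction}

Bands of vegetation are among the most visible forms of self-organisation in drylands, and their ability to withstand disturbances bears directly on the resilience of these ecosystems \cite{Rie,Sie}. Models in the tradition of Klausmeier \cite{Kla} attribute them to local facilitation combined with long-range competition for water. The same competition works against straight bands, since a piece of vegetation that protrudes into bare soil receives more water and grows further. In singularly perturbed two-component models this makes planar interfaces on flat terrain unstable \cite{Byr,CDLOR,Tan}. The known remedy is a slope: advection of water stabilises far-from-equilibrium fronts and stripes \cite{BCD,Car}.

A second negative feedback is \emph{autotoxicity}, the inhibition of a plant by the products of its own litter. Marasco et al.\ \cite{Mar} added it to a vegetation-water model and observed moving patterns. Iuorio and Veerman \cite{IV} constructed pulses in that model. Carter, Doelman, Iuorio and Veerman \cite{CDIV} included a carrying capacity $1/k$, which leads to
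\begin{subequations}\label{pde}
\begin{align}
U_t&=\Delta U+A(1-U)-UV^2,\\
V_t&=\eps^2\Delta V+UV^2(1-kV)-BV-HVS,\\
D\,S_t&=-S+BV+HVS
\end{align}
\end{subequations}
for water $U$, biomass $V$ and toxin $S$. The parameters $A,B,H,k>0$ are fixed, $\eps$ is small and $D$ is large. For a wave of speed $\eps c$, let $\delta=1/(cD)$. Three types of travelling pulses are constructed in \cite{CDIV}:
\begin{itemize}
\item[(ia)] for $\eps\ll\delta\ll1$, pulses without superslow plateau;
\item[(ib)] for $\eps\ll\delta\ll1$, pulses with superslow plateau;
\item[(ii)] for $\delta\ll\eps\ll1$, pulses with superslow plateau.
\end{itemize}
That paper leaves open the stability of the pulses, the associated periodic patterns, and the question whether autotoxicity can stabilise stripes in two dimensions. Later work constructs patterns in variants with slope, inertia or cross-diffusion \cite{Con,GIV,ISV}. To our knowledge, the stability questions have remained open.

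Our goal is to answer them. Let
\[
v_+(u,b)=\frac{1+\sqrt{1-4kb/u}}{2k},\qquad R=\sqrt{1-4kB},\qquad b_*=B+\frac{3R-1}{9k},
\]
and consider the parameter region
\begin{equation}\label{region}
\frac59<4kB<\frac89,\qquad H>H_*:=\frac{b_*-B}{b_*\,v_+(1,b_*)}.
\end{equation}
In this region the solution $b_0(\tau)$ of
\begin{equation}\label{age}
b_\tau=B-b+Hb\,v_+(1,b),\qquad b(0)=B,
\end{equation}
increases to $b_*$ in a finite time $T$. Indeed, the right hand side divided by $b$ is decreasing in $b$ and positive at $b_*$. Define
\begin{equation}\label{KP}
\begin{gathered}
J=\frac{(3-R)(3R-1)^2}{4R\,(8k)^{3/2}}\int_0^T\tau\,v_+(1,b_0(\tau))^2\,d\tau,\\
K_\infty=\frac{2\sqrt A}{J},\qquad K_P=\frac{K_\infty}{\coth z-z/\sinh^2z}\quad\text{with } z=\frac{\sqrt A\,P}{2}.
\end{gathered}
\end{equation}
We prove the following in the limit $\eps\to0$, $D\to\infty$.
\begin{enumerate}
\item Assume \eqref{region} and $\eps D\ll1$. For every $P\in(0,\infty]$ there is a travelling stripe pattern of period $P$, where $P=\infty$ means a solitary stripe. \emph{It is nonlinearly stable on $\R^2$ if $\eps D^2\le K<K_P$, and spectrally unstable if $\eps D^2\ge K>K_P$}, for any fixed $K$ (Lemma \ref{exist}, Theorems \ref{narrow} and \ref{nonlin}).
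\item Pulses whose width does not tend to zero are unstable on $\R^2$, whatever the relative size of $\eps$ and $\delta$. This includes types (ib) and (ii) (Theorem \ref{wide}).
\item Pulses of types (ia), (ib) and (ii) are nonlinearly stable on $\R$ (Theorems \ref{narrow}, \ref{line} and \ref{nonlin}).
\end{enumerate}
Apart from two borderline cases, this decides planar stability for all pulses that consist of a bistable front and a bistable back (Remark \ref{dichotomy}). Stability changes at $\eps\sim\delta^2$. This scaling lies inside regime (ia) and plays no role in the existence problem.

Several ingredients have precedents. Reducing an eigenvalue problem to the interfaces is the idea of the SLEP method of Nishiura and Fujii \cite{NF}. With the water frozen, a pulse of type (ia) resembles the FitzHugh--Nagumo pulse, whose stability is treated in \cite{Jon,Yan} and, in higher dimensions, in \cite{Tsu}. Lateral instability caused by a rapidly diffusing inhibitor goes back to Kuramoto \cite{Kur}; see also \cite{MP}. Theorem \ref{wide} rests on the same mechanism as \cite{CDLOR,Tan}. The nonlinear argument adapts the phase decompositions of Kapitula \cite{Kap} and Johnson and Zumbrun \cite{JZ}.

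Two further ingredients are specific to this paper. First, the water and toxin profiles are strict supersolutions of the linearised slow system. This gives estimates that are uniform in $\eps/\delta$. Second, the leading effect of water on the critical eigenvalue of a narrow stripe either cancels or is purely imaginary. We compute the next term, with an error that vanishes quadratically in the wavenumbers.

Section \ref{s:red} contains the uniform estimates. Narrow and wide stripes are treated in Sections \ref{s:narrow} and \ref{s:wide}, and nonlinear stability in Section \ref{s:nonlin}. We discuss the results in Section \ref{s:disc}.

\section{Arbitrary ordering of scales: reduction to the interfaces}\label{s:red}

We replace $S$ by the mortality rate $b=B+HS$ and write
\[
f=uv^2(1-kv)-bv,\qquad g=B-b+Hbv,\qquad m=uv^2 .
\]
From now on $x$ is the coordinate moving with speed $\eps c>0$. We also use the fast coordinate $\zeta=x/\eps$, with ${}'=d/d\zeta$, and the toxin coordinate $\tau=-\zeta/(cD)$. A wave $\Phi=(u,v,b)$ solves
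\begin{equation}\label{tw}
u_{xx}+\eps cu_x+A(1-u)-uv^2=0,\qquad v''+cv'+f=0,\qquad cDb'+g=0 .
\end{equation}
A perturbation $e^{\lambda t+i\ell y}\Psi$, with $\Psi=(p,w,\sigma)$, solves the linearised equation if $\cT(\lambda,\ell)\Psi=0$, where
\begin{equation}\label{T}
\cT(\lambda,\ell)\Psi=\begin{pmatrix}
p_{xx}+\eps cp_x-(A+v^2+\lambda+\ell^2)p-2uvw\\
w''+cw'+(f_v-\Lambda)w+f_up-v\sigma\\
cD\sigma'+(Hv-1-D\lambda)\sigma+Hbw
\end{pmatrix},\qquad \Lambda=\lambda+\eps^2\ell^2 .
\end{equation}
For a pulse and $\Re\lambda>-\min\{A,B,1/D\}$, the operator $\cT$ is a relatively compact perturbation of an invertible diagonal operator. It is therefore Fredholm of index zero, both on $L^2$ and on bounded continuous functions, and bounded elements of its kernel decay exponentially.

For a wave of period $P$ we impose the Bloch condition $\Psi(x+P)=e^{i\nu}\Psi(x)$, $|\nu|\le\pi$. Then $\cT$ again has index zero, and the spectrum is discrete for each $(\nu,\ell)$. For pulses we set $P=\infty$ and $\nu=0$. In both cases we only have to locate eigenvalues.

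\subsection{Fast dynamics}

For constant $u>4kb>0$, the second equation in \eqref{tw} has the front and back solutions
\[
v_\diamond(\zeta)=\tfrac12v_+\Big(1-\tanh\big(v_+\sqrt{ku/8}\,\zeta\big)\Big),\qquad v_\dagger(\zeta)=v_\diamond(-\zeta),
\]
with speeds
\begin{equation}\label{speed}
c_\diamond(u,b)=-c_\dagger(u,b)=\sqrt{\frac{ku}{2}}\Big(3v_+-\frac2k\Big)=\frac{3\sqrt{u-4kb}-\sqrt u}{\sqrt{8k}} .
\end{equation}
In particular,
\begin{equation}\label{euler}
\partial_uc_\diamond>0>\partial_bc_\diamond,\qquad u\,\partial_uc_\diamond+b\,\partial_bc_\diamond=\tfrac12c_\diamond .
\end{equation}
For $j\in\{\diamond,\dagger\}$, let $L_j=\partial_\zeta^2+c_j\partial_\zeta+f_v(u,v_j,b)$.

\begin{lem}\label{fast}
\emph{(a)} If $w\ne0$ is bounded and $L_jw=\Lambda w$ with $\Re\Lambda\ge0$, then $\Lambda=0$ and $w$ is a multiple of $v_j'$.

\emph{(b)} If $w$ is bounded and $L_jw+f_up-v_j\sigma=\alpha v_j'$ with constants $p,\sigma,\alpha$, then $\alpha=-p\,\partial_uc_j-\sigma\,\partial_bc_j$.
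\end{lem}

\begin{proof}
Part (a) is the standard Sturm--Liouville property of a monotone bistable front. For (b), differentiate the equation of $v_j$ with respect to $u$ and $b$ to obtain
\[
L_j(w-p\,\partial_uv_j-\sigma\,\partial_bv_j)=(\alpha+p\,\partial_uc_j+\sigma\,\partial_bc_j)\,v_j'.
\]
Now integrate against the exponentially decaying adjoint solution $e^{c_j\zeta}v_j'$.
\end{proof}

On the vegetated branch we write $g_+(u,b)$ and $m_+(u,b)$ for the values of $g$ and $m$ at $v=v_+$. With $\rho=u\,\partial_uv_+=-b\,\partial_bv_+>0$ we have
\begin{equation}\label{derivs}
\partial_um_+=v_+^2+2v_+\rho,\quad \partial_bm_+=-\frac{2uv_+\rho}{b},\quad \partial_ug_+=\frac{Hb\rho}{u},\quad \partial_bg_+=Hv_+-1-H\rho .
\end{equation}

\subsection{Singular profiles}

We work with sequences of waves and suppress the index. Limits and the symbols $o$, $O$, $\lesssim$ refer to the sequence, and \emph{eventually} means for all but finitely many members. The letter $\gamma$ denotes small positive constants independent of the member, and $\|\cdot\|$ is the supremum norm. We pass to subsequences without comment where this suffices.

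Each wave has a length $L$ in the coordinate $\zeta$, and hence a width $W=\eps L$. Its vegetated set is $I=[-L,0]$ if $P=\infty$, and $I=[-L,0]+(P/\eps)\mathbb Z$ otherwise. The front is at $\zeta_\diamond=0$ and the back at $\zeta_\dagger=-L$. A uniformly bounded sequence of functions is \emph{negligible} if it tends to zero along every sequence of points whose $\zeta$-distance to $\partial I$ tends to infinity.

\begin{dfn}\label{family}
A \emph{family} of period $P\in(0,\infty]$ is a sequence of solutions of \eqref{tw} with $\eps\to0$, $D\to\infty$, $L\to\infty$ and $c\to c_0>0$. The solutions are $P$-periodic in $x$, or homoclinic to $(1,0,B)$ if $P=\infty$, and satisfy:
\begin{itemize}
\item[(H1)] $\gamma\le u,b\le1/\gamma$ everywhere, and $u-4kb\ge\gamma$ on $I$;
\item[(H2)] $v-v_+(u,b)\mathbf 1_I$ is negligible;
\item[(H3)] $\Phi(\zeta_j+\cdot)\to(u_j,v_j,b_j)$ locally uniformly for $j=\diamond,\dagger$, where $v_j$ is the layer belonging to the constants $(u_j,b_j)$, and $c_j(u_j,b_j)=c_0$.
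\end{itemize}
The family is
\begin{itemize}
\item of type (ia), or \emph{narrow}, if $\eps D\to0$ and $L/D$ has a limit in $(0,\infty)$;
\item of type (ib) if $\eps D\to0$ and $W$ has a limit in $(0,\infty)$;
\item of type (ii) if $\eps D\to\infty$ and $L/D$ has a limit in $(0,\infty)$;
\item \emph{wide} if $\liminf W>0$.
\end{itemize}
Families with $P<\infty$ are always assumed to be narrow.
\end{dfn}

Conditions (H1)--(H3) express convergence to a singular orbit. The pulses of \cite[Theorems 2.3, 2.4 and 3.1]{CDIV} form families of types (ia), (ib) and (ii), respectively.

By the maximum principle $0\le v\le1/k$, so $f_u\ge0$. Comparison with exponentials gives $v+|v'|+|v''|\lesssim e^{-\gamma\operatorname{dist}(\zeta,I)}$. Let $G_\ell$ be the Green's function of $-\partial_x^2-\eps c\partial_x+A+\ell^2$ on $\R$, and let $*$ denote convolution in $x$. Then
\begin{equation}\label{ub}
u=1-G_0*m,\qquad b(\zeta)=B+\frac{1}{cD}\int_\zeta^\infty e^{-(\xi-\zeta)/(cD)}Hbv\,d\xi .
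\end{equation}
Hence $|1-u|+|u_x|\lesssim\min\{1,W\}$, $|u_{xx}|+|Db'|\lesssim1$ and $b_\diamond=B$. By (H2), $v'$ and $v''$ are negligible. We regard $\rho$ as a function along the wave, extended by zero outside $I$.

\begin{lem}\label{plateau}
If $\eps D\to0$ and $L/D\to\infty$, then $g_+(u,b)\to0$ uniformly on $[-L,-sL]$ for every $s\in(0,1)$.
\end{lem}

\begin{proof}
Centre the coordinate $\tau$ at any points of this interval. In the limit $u$ is constant, and $b$ is a bounded solution of $b_\tau=g_+(u,b)$ on $\tau\le0$. By \eqref{derivs}, $(g_+/b)_\tau=-(B/b+H\rho)\,g_+/b$. Boundedness as $\tau\to-\infty$ forces $g_+=0$.
\end{proof}

\begin{rmk}\label{dichotomy}
Suppose $W\to0$. Then $u\to1$, and (H3) and \eqref{speed} give $5/9<4kB<8/9$ and $b_\dagger=b_*>B$. Hence $L\gtrsim D$ and $\eps D\to0$. If $L/D\to\infty$, Lemma \ref{plateau} gives $H=H_*$. If $L/D$ is bounded, then $b\to b_0(\tau)$ on $[-L,0]$, $L/(cD)\to T$, and \eqref{region} holds. So unless $H=H_*$, every family has a narrow or a wide subsequence.
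\end{rmk}

\subsection{Slow dynamics}

For a bounded function $q$ with $\Re q\ge0$, define on $L^\infty(\R)$
\[
\cR_q=(-\partial_x^2-\eps c\partial_x+A+v^2+q)^{-1},\qquad \cS_q=(-cD\partial_\zeta+1-Hv+q)^{-1}.
\]
The first and third equations of \eqref{tw} say that
\begin{equation}\label{super}
\cR_q(A+qu)=u,\qquad \cS_q(B+qb)=b .
\end{equation}

\begin{lem}\label{slow}
These operators exist, and
\[
|\cR_{q+\ell^2}F|\le\cR_{\Re q+\ell^2}|F|\le G_\ell*|F|,\qquad
|\cS_qF|\le\cS_{\Re q}|F|\lesssim\frac1D\int_\zeta^\infty e^{-\gamma(\xi-\zeta)/D}|F|\,d\xi .
\]
In particular, they map negligible sequences to sequences that tend to zero uniformly. For real $q$ they are positive and decrease with $q$. If $0\le q\lesssim1$, then
\begin{equation}\label{contr}
\cR_q(qu)\le(1-\gamma)u,\qquad \cS_q(qb)\le(1-\gamma)b .
\end{equation}
\end{lem}

\begin{proof}
For $\cR_q$, use Kato's inequality and the maximum principle; existence follows by the method of continuity. For $\cS_q$, the substitution $\sigma=b\beta$ gives
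\begin{equation}\label{Sformula}
(\cS_qF)(\zeta)=\frac{b(\zeta)}{cD}\int_\zeta^\infty\exp\Big(-\frac1{cD}\int_\zeta^\xi\Big(\frac Bb+q\Big)\Big)\frac{F(\xi)}{b(\xi)}\,d\xi .
\end{equation}
In the coordinate $\zeta$, both dominating kernels have bounded mass, and they give mass $o(1)$ to any fixed neighbourhood of $\partial I$. This proves the claim on negligible sequences. Finally, \eqref{contr} follows from \eqref{super}, since $qu\le(1-\gamma)(A+qu)$ and $qb\le(1-\gamma)(B+qb)$.
\end{proof}

A sequence $(\lambda,\ell)$ is \emph{admissible} if $\lambda\to0$, $\eps\ell\to0$ and $\liminf D\Re\lambda\ge0$. We write
\[
\|F\|_\ell=\|F_1\|/(1+\ell^2)+\|F_2\|+\|F_3\|.
\]

\begin{lem}\label{limit}
Let $(\lambda,\ell)$ be admissible and $\cT\Psi=F$, where $\|\Psi\|+\|F\|_\ell\lesssim1$ and $F_2$ is negligible. Then $w-\rho(p/u-\sigma/b)$ is negligible, and uniformly on $\R$,
\begin{equation}\label{slowrel}
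p=\cR_{2v\rho+\ell^2}\Big(2uv\rho\,\frac\sigma b-F_1\Big)+o(1),\qquad
\sigma=\cS_{H\rho+D\lambda}\Big(Hb\rho\,\frac pu-F_3\Big)+o(1).
\end{equation}
(If $\Re\lambda<0$, replace $\lambda$ by $i\Im\lambda$ in the subscript.) If moreover $F_2(\zeta_j+\cdot)\to\alpha_jv_j'$ locally uniformly and $(p,\sigma)(\zeta_j)\to(p_j,\sigma_j)$, then
\begin{equation}\label{layerrel}
\alpha_j=-p_j\,\partial_uc_j(u_j,b_j)-\sigma_j\,\partial_bc_j(u_j,b_j).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{T} and interpolation, $p'$ and $\sigma'$ tend to zero uniformly, while $w'$ and $w''$ are bounded. Translate by any sequence of points and take a local limit, in which $p$ and $\sigma$ are constant. Far from $\partial I$, the limiting equation for $w$ has constant coefficients and $f_v<0$. Its only bounded solution is $\rho(p/u-\sigma/b)$, which proves the first claim. Inserting this into the first and third rows and applying Lemma \ref{slow} gives \eqref{slowrel}. The limit at $\zeta_j$ and Lemma \ref{fast}(b) give \eqref{layerrel}.
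\end{proof}

\subsection{Reduction lemmas}

\begin{lem}\label{small}
Every sequence of eigenvalues with $\Re\lambda\ge0$, for any $\nu$ and $\ell$, is admissible.
\end{lem}

\begin{proof}
An eigenfunction satisfies $p=-\cR_{\lambda+\ell^2}(2uvw)$ and $\sigma=\cS_{D\lambda}(Hbw)$. We may therefore assume $\|w\|=1$, and then $(1+\ell^2)\|p\|+\|\sigma\|\lesssim1$. The norm of $(\partial_\zeta^2+c\partial_\zeta-\Lambda)^{-1}$ tends to zero as $|\Lambda|\to\infty$ with $\Re\Lambda\ge0$, so $\Lambda$ is bounded. Let $\lambda\to\lambda_0$ and $\eps^2\ell^2\to t_0$, and suppose that $\Lambda_0=\lambda_0+t_0\ne0$.

Again $p'\to0$. Local limits of $\sigma$ are bounded solutions of $c_0\sigma'=\lambda_0\sigma$, so they vanish unless $\lambda_0$ is imaginary. Solving the limiting equation for $w$ far from $\partial I$ shows that $w-r_1p+r_2\sigma$ is negligible, where
\[
r_1=\frac{f_u}{\Lambda_0+\max\{\gamma,-f_v\}},\qquad r_2=\frac{v}{t_0+(\Im\lambda_0/c_0)^2+\max\{\gamma,-f_v\}} .
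\]
Since $\Re r_1\ge0$ and $r_2\ge0$, Lemma \ref{slow} gives
\[
p=\cR_{\lambda+\ell^2+2uvr_1}(2uvr_2\sigma)+o(1),\qquad \sigma=\cS_q(Hbr_1p)+o(1),\quad q=D\lambda+Hbr_2 .
\]
If $\lambda_0=0$, then $|\ell|\to\infty$, so $p\to0$ and hence $\sigma\to0$. If $\lambda_0\ne0$, let $\sigma_1=Hbr_1p/(D\lambda)=o(1)$. Since $(br_1p)'$ is negligible, so is $\cS_q^{-1}\sigma_1-Hbr_1p$. Thus $\sigma\to0$, and hence $p\to0$.

In both cases $w$ is negligible. Its local limits at the interfaces solve $L_jw=\Lambda_0w$, so they vanish by Lemma \ref{fast}(a). This contradicts $\|w\|=1$.
\end{proof}

Let $\psi_j=(0,v_j'(\cdot-\zeta_j),0)$, summed over its translates if $P<\infty$. In the next lemma all functions are bounded and continuous, and periodic if $P<\infty$.

\begin{lem}\label{border}
Let $(\lambda,\ell)$ be admissible. Eventually, for every $F$, the problem
\[
\cT\Psi=F+\mu_\diamond\psi_\diamond+\mu_\dagger\psi_\dagger,\qquad w(\zeta_\diamond)=w(\zeta_\dagger)=0,
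\]
has a unique solution $(\Psi,\mu)$, and $\|\Psi\|+\|w'\|+|\mu|\lesssim\|F\|_\ell$.
\end{lem}

\begin{proof}
The problem has index zero, so it suffices to prove the estimate. Suppose that the left hand side equals $1$ and $\|F\|_\ell\to0$. By \eqref{slowrel} and \eqref{contr},
\[
\|p/u\|\le(1-\gamma)\|\sigma/b\|+o(1),\qquad \|\sigma/b\|\le(1-\gamma)\|p/u\|+o(1).
\]
So $p,\sigma\to0$ and $w$ is negligible. By \eqref{layerrel}, $\mu\to0$. The local limit of $w$ at $\zeta_j$ is then a multiple of $v_j'$ that vanishes at $0$, so it is zero. Thus $w\to0$ uniformly, and $w'\to0$ by interpolation. This is a contradiction.
\end{proof}

The proofs of Lemmas \ref{slow}, \ref{limit} and \ref{border} use (H1)--(H3) and the first and third equations of \eqref{tw}, but not the second. We shall use this in Section \ref{s:exist}.

Fix a smooth function $\chi_0$ that is supported in $(-\frac32,-\frac12)$ and equals $1$ near $-1$. Let $\chi=\chi_0(\zeta/L)$, extended periodically if $P<\infty$. Every $\Psi$ can be written uniquely as
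\begin{equation}\label{decomp}
\Psi=(a+d\chi)\Phi'+\tilde\Psi,\qquad a,d\in\mathbb C,
\end{equation}
where the second component of $\tilde\Psi$ vanishes at $\zeta_\diamond$ and $\zeta_\dagger$. Here $a$ translates the pulse and $d$ changes its length. Since $\cT(0,0)\Phi'=0$,
\begin{equation}\label{comm}
\cT(\lambda,\ell)\big[(a+d\chi)\Phi'\big]=-(a+d\chi)\big((\lambda+\ell^2)u',\,\Lambda v',\,\lambda Db'\big)+dZ,
\end{equation}
where
\[
Z=\big(\eps(\chi_{xx}u_x+2\chi_xu_{xx})+c\chi'u',\ \ \chi''v'+2\chi'v''+c\chi'v',\ \ -\chi'g\big).
\]
The bounds following \eqref{ub} give $\|Z\|\lesssim1/L$ and $\|Z_2\|=o(1/L)$. We put $Y=(u',v',Db')$. A generalised eigenfunction for the translation mode is a solution of $\cT(0,0)\Psi=Y$.

\section{Case (i) without superslow plateau: narrow stripes}\label{s:narrow}

In this section $\eps D\to0$ and \eqref{region} holds. By Remark \ref{dichotomy}, a narrow family has $c_0=c_\diamond(1,B)$ and $W=(c_0T+o(1))\eps D$, so $\eps\ll W\ll1$. If $P<\infty$, we call the intervals $[P/4,3P/4]+P\mathbb Z$ in $x$ the \emph{gaps}. There $v$ and $v'$ are $O(e^{-\gamma/\eps})$, and $Db'=O(e^{-\gamma/W})$ by \eqref{ub}.

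\subsection{Construction of the stripes}\label{s:exist}

Theorem 2.3 of \cite{CDIV} concerns solitary pulses with $\eps$ below an unspecified function of $\delta$. We need periodic waves as well, and we need to reach $\eps\sim\delta^2$.

\begin{lem}\label{exist}
Assume \eqref{region} and fix $P\in(0,\infty]$. Along any sequence with $D\to\infty$ and $\eps D\to0$, there eventually exist waves that form a narrow family of period $P$.
\end{lem}

\begin{proof}
Modify $b_0$ outside a neighbourhood of $[0,T]$ so that it is smooth on $\R$, constant near $\pm\infty$, and takes values in $(0,1/(4k))$. For $(c,t)$ near $(c_0,T)$, let $L=cDt$. Take the layers $v_\diamond$ and $v_\dagger$ belonging to $(1,B)$ and $(1,b_0(t))$, and set
\[
v(\zeta)=v_+(1,b_0(\tau))\,\frac{v_\diamond(\zeta)}{v_+(1,B)}\,\frac{v_\dagger(\zeta+L)}{v_+(1,b_0(t))},
\]
summed over its translates if $P<\infty$.

Given $v$, the first and third equations of \eqref{tw} are linear. Let $u$ and $b$ be their bounded solutions. These exist, and $b\ge B$ is uniformly bounded, because $\int v\,d\zeta=O(D)$ over each pulse and $D\ll P/\eps$. We have $u=1+O(W)$, and $b-b_0(\tau)\to0$ on $[-L,0]$ by Gronwall's inequality. Consider separately the points near and far from $\partial I$. This shows that the residual in \eqref{tw} is
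\[
(c-c_0)\psi_\diamond+\big(c+c_\diamond(1,b_0(t))\big)\psi_\dagger+O(\eta),
\]
uniformly in $(c,t)$, for some positive sequence $\eta\to0$.

Restrict to the box $|c-c_0|,|t-T|\le\sqrt\eta$. Every choice of parameters from these boxes gives a sequence satisfying (H1)--(H3), so Lemma \ref{border} holds uniformly on the box at $\lambda=\ell=0$. The nonlinearity in \eqref{tw} is a fixed polynomial. The contraction principle therefore gives a correction of size $O(\eta)$, continuous in $(c,t)$, after which the residual is exactly $\mu_\diamond\psi_\diamond+\mu_\dagger\psi_\dagger$, with
\[
\mu_\diamond=c-c_0+O(\eta),\qquad \mu_\dagger-\mu_\diamond=c_0+c_\diamond(1,b_0(t))+O(\eta).
\]
For $P=\infty$ the iteration preserves decay at infinity. The function $c_0+c_\diamond(1,b_0(t))$ has a simple zero at $t=T$. By the Poincar\'e--Miranda theorem, $\mu=0$ at some point of the box.
\end{proof}

\subsection{Slow dynamics: response to water}

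We first treat the water perturbation as a given function $h$. For numbers $\alpha,\beta,d$ and errors $e=(e_2,e_3)$, consider
\begin{equation}\label{resp}
\begin{aligned}
w''+cw'+(f_v-\Lambda)w-v\sigma&=(\alpha+\beta+d\Lambda\chi)v'-dZ_2-f_uh+e_2,\\
cD\sigma'+(Hv-1-D\lambda)\sigma+Hbw&=(\alpha+d\lambda\chi)Db'-dZ_3+e_3,
\end{aligned}
\end{equation}
with $w(\zeta_\diamond)=w(\zeta_\dagger)=0$. All functions are bounded, and periodic if $P<\infty$. Set
\[
N=|\alpha|+|d|\big(|\lambda|+\eps^2\ell^2+1/L\big)+\|w\|+\|w'\|+\|\sigma\| .
\]

\begin{lem}\label{response}
Let the family be narrow and let $(\lambda,\ell)$ be admissible.

\emph{(a)} Eventually $N\lesssim|\beta|+\|vh\|+\|e\|$.

\emph{(b)} Suppose that $|\beta|+\|vh\|\lesssim Q$ and $\|e\|=o(Q)$ for a positive sequence $Q$. Then $\sigma=o(Q)$ in the gaps. If also $h=h(0)+o(Q)$ locally uniformly in $\zeta$, then
\[
\alpha+\beta=-\partial_uc_\diamond(1,B)\,h(0)+o(Q).
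\]
\end{lem}

\begin{proof}
We first prove (b) under the additional assumption $N\lesssim Q$, which (a) will remove. Scale so that $Q=1$. Outside $I$ and far from $\partial I$, the terms $v\sigma$ and $f_uh=v(1-kv)\,vh$ tend to zero, so local limits of $w$ vanish there. On $0\le x\le7P/8$ we have $\chi=0$, and both $w$ and $Db'$ are negligible. The bound on $\cS_q$ in Lemma \ref{slow} gives $\sigma\to0$ on $0\le x\le3P/4$. Since $\sigma'\to0$, the limit at the front and Lemma \ref{fast}(b) give the formula.

For (a), suppose that $N=1$ and $|\beta|+\|vh\|+\|e\|\to0$. By the previous step, $\alpha\to0$ and $\sigma(0)\to0$. Lemma \ref{limit}, applied to $(0,w,\sigma)$, shows that $w+\rho\sigma/b$ is negligible. On $[-L,0]$ we therefore have, up to negligible terms,
\[
cD\sigma'+(\partial_bg_+-D\lambda)\sigma=d\,(\chi'-\lambda\chi/c)\,g_+,\qquad g_+=g_+(1,b).
\]
The bounded function $d\chi g_+/(cD)$ solves the same equation up to negligible terms, and vanishes at $0$. The interval has bounded length in $\tau$, and $\Re D\lambda\ge-o(1)$. By Gronwall's inequality the two functions differ by $o(1)$. Now \eqref{layerrel} at the back gives
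\[
d\,(\Lambda+\gamma_*/D)\to0,\qquad \gamma_*=-\partial_bc_\diamond(1,b_*)\,g_+(1,b_*)/c_0>0 .
\]
By admissibility, $|\Lambda+\gamma_*/D|\gtrsim|\lambda|+\eps^2\ell^2+1/L$. So the right hand side of \eqref{resp} tends to zero. With $p=-\cR_{\ell^2}(2uvw)=O(W)$ we get $\|\cT(p,w,\sigma)\|_\ell\to0$. Lemma \ref{border} gives $N\to0$, a contradiction.
\end{proof}

\subsection{Superslow dynamics: the water field}

If $P<\infty$, choose a smooth real function $\theta(x)$ with $\theta=0$ on $|x|\le P/4$ and $\theta(x+P)=\theta(x)+1$. If $P=\infty$, let $\theta=0$, and keep only $n=0$ in the sums below. Define
\[
(\cG F)(x)=\int_\R G_\ell(x-\xi)\,e^{i\nu(\theta(\xi)-\theta(x))}F(\xi)\,d\xi,\qquad h_0=G_0*m'-\cG m' .
\]
The function $h_0$ is the change in water experienced by a pattern that is displaced with wavenumbers $(\nu,\ell)$. With $\kappa=\sqrt{A+\ell^2}$, let
\begin{equation}\label{Omega}
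\Omega(\nu,\ell)=\kappa\sum_{n\in\mathbb Z}e^{-\kappa|n|P}\cos n\nu=\frac{\kappa\sinh\kappa P}{\cosh\kappa P-\cos\nu},\qquad \Omega=\kappa\ \text{ if }P=\infty .
\end{equation}
We write $\bk=(\nu,\ell)$.

\begin{lem}\label{water}
The following estimates hold uniformly in $|\nu|\le\pi$ and $\ell\in\R$.

\emph{(a)} For real $F$ with $\|F\|\le1$, periodic if $P<\infty$,
\[
\|\cG F\|\lesssim1,\qquad \|\Im\cG F\|\lesssim|\nu|,\qquad \|\cG(vF)\|\lesssim W,\qquad \|v\Im\cG(vF)\|\lesssim W^2|\nu| .
\]

\emph{(b)} The functions $h_0$ and $\cG[(\chi m)']$ are $O(\eps W)$, and their imaginary parts are $O(\eps W|\nu|)$.

\emph{(c)} We have $\|v\Re h_0\|\lesssim\eps W^2|\bk|^2$. Locally uniformly in $\zeta$,
\[
-\partial_uc_\diamond(1,B)\Re h_0=J\eps^3D^2\big(\Omega(\nu,\ell)-\Omega(0,0)\big)+o(\eps W^2|\bk|^2).
\]
\end{lem}

\begin{proof}
Let $\bar G_\ell=e^{-\kappa|x|}/(2\kappa)$ be the Green's function without drift. The functions $G_\ell$, $\bar G_\ell$ and their first derivatives are $O(e^{-\gamma|x|})$, uniformly in $\ell$. The resolvent identity gives
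\begin{equation}\label{resid}
G_0-G_\ell=\ell^2\,G_0*G_\ell,\qquad \bar G_0-\bar G_\ell=\ell^2\,\bar G_0*\bar G_\ell,\qquad G_\ell-\bar G_\ell=\eps c\,G_\ell*\partial_x\bar G_\ell .
\end{equation}

(a) The first three bounds hold because $|\theta(\xi)-\theta(x)|\lesssim|\xi-x|$ and $\int v\,dx\lesssim W$ over each pulse. In the fourth, points $x$ or $\xi$ in a gap contribute $O(|\nu|e^{-\gamma/\eps})$. For the other points we may assume $|x|,|\xi|\le P/4$, and use the summed kernel $\sum_nG_\ell(x-\xi-nP)\sin n\nu$. This is $O(|\nu|(\eps+|x-\xi|))$, by \eqref{resid} and the evenness of $\bar G_\ell$. The bound follows.

(b) Recall that $m'=\eps m_x$, and integrate by parts:
\[
h_0(x)=\eps\int_\R\Big[\partial_xG_0(x-\xi)-\partial_xG_\ell(x-\xi)\,e^{i\nu(\theta(\xi)-\theta(x))}\Big]m(\xi)\,d\xi+h_{\rm gap}(x).
\]
The term $h_{\rm gap}$ arises from the derivative of $\theta$, which is supported in the gaps. It is $O(|\nu|e^{-\gamma/\eps})$, with real part $O(\nu^2e^{-\gamma/\eps})$. This gives (b) for $h_0$. The same calculation, without the last term, applies to $\cG[(\chi m)']$.

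(c) By \eqref{resid}, the real part of the bracket is $O(|\bk|^2e^{-\gamma|x-\xi|})$. So the gaps contribute $O(|\bk|^2e^{-\gamma/\eps})$ to $v\Re h_0$. For $|x|,|\xi|\le P/4$, the summed kernel equals $E(x-\xi)+O(\eps|\bk|^2)$, again by \eqref{resid}, where
\[
E(z)=\sum_n\big[\partial_x\bar G_0-\cos(n\nu)\,\partial_x\bar G_\ell\big](z-nP),\qquad |z|\le P/2 .
\]
The function $E$ is odd. It is continuous, since the jumps at $z=0$ cancel. Its derivative is
\[
E_z=\sum_n\big[A(\bar G_0-\bar G_\ell)+\big(A(1-\cos n\nu)-\ell^2\cos n\nu\big)\bar G_\ell\big](z-nP).
\]
This derivative and its Lipschitz constant are $O(|\bk|^2)$, and $E_z(0)=\frac12(\Omega(0,0)-\Omega(\nu,\ell))$. Hence, for $|x|\le P/4$,
\[
\Re h_0(x)=\eps\int_{|\xi|\le P/4}\Big[E_z(0)(x-\xi)+O\big(|\bk|^2(\eps+|x-\xi|^2)\big)\Big]m(\xi)\,d\xi .
\]
This gives the bound on $v\Re h_0$. For $x=O(\eps)$, the substitution $\xi=-\eps cD\tau$ yields
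\[
\int_{|\xi|\le P/4}(x-\xi)m(\xi)\,d\xi=(\eps c_0D)^2\Big(\int_0^T\tau\,v_+(1,b_0)^2\,d\tau+o(1)\Big).
\]
By \eqref{speed}, the prefactor of the integral in \eqref{KP} equals $\frac12c_0^2\,\partial_uc_\diamond(1,B)$. This proves (c).
\end{proof}

\subsection{Stability theorem}

\begin{prop}\label{dispersion}
Consider a narrow family and an admissible sequence of eigenvalues $\lambda$ with wavenumbers $\bk$.

\emph{(a)} If $\bk=0$, then eventually $\lambda=0$, and this eigenvalue is algebraically simple.

\emph{(b)} If $\bk\ne0$, then
\begin{equation}\label{disp}
\Re\lambda=-\eps^2\ell^2+J\eps^3D^2\big(\Omega(\nu,\ell)-\Omega(0,0)\big)+o(Q),\qquad Q=\eps^2\ell^2+\eps W^2|\bk|^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the equations.} Let $\Psi\ne0$ solve $\cT\Psi=\iota Y$, where either $\iota=0$, or $\iota=1$, $\lambda=0$ and $\bk=0$. The function $e^{-i\nu\theta}\Psi$ is periodic if $P<\infty$. As in \eqref{decomp}, write
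\[
e^{-i\nu\theta}\Psi=(a+d\chi)\Phi'+(h,w,\sigma).
\]
By \eqref{comm}, the last two rows of the equation become \eqref{resp}, with $\alpha=\iota+a\lambda$, $\beta=a\eps^2\ell^2$ and
\begin{equation}\label{errors}
\begin{aligned}
e_2&=-\big(2i\nu\eps\theta_x\partial_\zeta+i\nu\eps c\theta_x+i\nu\eps^2\theta_{xx}-\nu^2\eps^2\theta_x^2\big)(av'+w),\\
e_3&=-i\nu\eps cD\theta_x\,(ab'+\sigma).
\end{aligned}
\end{equation}
These errors are supported in the gaps, so $\|e\|\lesssim|a|\eps|\nu|e^{-\gamma/W}+W|\nu|N$. Since $u'=-G_0*m'$, the first row becomes $h=ah_0+h_1$, where
\begin{equation}\label{h1}
h_1=-\cG\big[v(vh+2uw-d\chi'uv)\big]-d\big(\cG[(\chi m)']+\chi u'\big)-\cG\big[\alpha u'+\lambda(d\chi u'+h)\big].
\end{equation}

\emph{Step 2: first bounds.} We have $|d|\le LN$, $|a\lambda|\le N$ and $\|u'\|\lesssim\eps W$. Lemma \ref{water} gives
\[
\|h_1\|\lesssim W(N+\|vh\|)+|\lambda|\,\|h_1\|.
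\]
Combine this with Lemma \ref{response}(a) and absorb the small terms:
\begin{equation}\label{first}
N+\|vh\|+W^{-1}\|h_1\|\lesssim|a|\big(\eps^2\ell^2+\|vh_0\|+\eps|\nu|e^{-\gamma/W}\big).
\end{equation}
If $\bk=0$, the right hand side vanishes. Then $\Psi=a\Phi'$ and $\iota+a\lambda=0$, which proves (a).

Now let $\bk\ne0$. By \eqref{first} we have $a\ne0$, so we take $a=1$ and $\alpha=\lambda$. By Lemma \ref{water},
\begin{equation}\label{second}
N+\|vh\|+W^{-1}\|h_1\|\lesssim\min\{\eps^2\ell^2+\eps W,\ Q_1\},\qquad Q_1=\eps W|\nu|+Q .
\end{equation}
Note that $W|\nu|Q_1\lesssim Q$. Lemma \ref{response}(b) gives $\sigma=o(Q_1)$ in the gaps.

Next we show that $DN\to0$. If $\eps^2\ell^2\lesssim\eps W$, this follows from \eqref{second}. If $\eps^2\ell^2/(\eps W)\to\infty$, apply Lemma \ref{response}(b) with $\eps^2\ell^2$ in place of $Q$. It gives $\lambda=-(1+o(1))\eps^2\ell^2$, so $D\eps^2\ell^2\to0$ by admissibility, and again $DN\to0$. It follows that
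\begin{equation}\label{quad}
DN^2=o(Q).
\end{equation}
Indeed, either $N\lesssim Q$, or $N\lesssim\eps W|\nu|$ and then $DN^2\lesssim\eps W^3\nu^2$.

\emph{Step 3: real parts.} In \eqref{resp}, include $\Lambda(w+d\chi v')$ and $D\lambda(\sigma+d\chi b')$ in the errors. These terms are $O((N+\eps^2\ell^2)DN)=o(Q)$. By \eqref{errors} and the bound on $\sigma$ in the gaps,
\[
\|\Re e\|\lesssim\eps^2\nu^2e^{-\gamma/W}+\eps|\nu|Q_1+o(W|\nu|Q_1)=o(Q).
\]
All remaining coefficients are real. So the real parts of $\alpha,d,h,w,\sigma$ solve \eqref{resp} with $(\lambda,\ell)$ replaced by $(0,0)$, with the same $\beta=\eps^2\ell^2$, and with errors $o(Q)$. Let $N_r$ be the corresponding quantity $N$. Lemma \ref{response}(a) gives $N_r\lesssim Q+\|v\Re h\|$.

We estimate $v$ times the real part of each of the three terms in \eqref{h1}, using Lemma \ref{water} and \eqref{second}.
\begin{itemize}
\item The first is $O\big(W(N_r+\|v\Re h\|)+W^2|\nu|Q_1\big)$.
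\item The second is $O\big(W^2(N_r+|\nu|Q_1)\big)$.
\item The third equals $-\lambda\,\cG[u'+h_0+O(WQ_1)]$. It contributes $O\big(\eps W(N_r+|\nu|Q_1)+WNQ_1\big)$.
\end{itemize}
Here $NQ_1\lesssim\eps W|\nu|Q_1+NQ=o(Q)$. Therefore
\[
\|v\Re h_1\|\lesssim W(N_r+\|v\Re h\|)+o(Q).
\]
Since $\|v\Re h_0\|\lesssim Q$, we obtain $N_r+\|v\Re h\|\lesssim Q$, and then $\|v\Re h_1\|=o(Q)$. On bounded $\zeta$-intervals $v$ is bounded below, so $\Re h=\Re h_0+o(Q)$ there. Lemmas \ref{response}(b) and \ref{water}(c) now give \eqref{disp}.
\end{proof}

A simple eigenvalue $0$ at $\bk=0$ continues to an analytic branch $\lambda(\bk)$. We call a wave \emph{diffusively stable} if the following two conditions hold.
\begin{itemize}
\item[(D1)] For all $\bk$ the spectrum lies in $\Re\lambda<0$, except for an algebraically simple eigenvalue $0$ at $\bk=0$.
\item[(D2)] $\Re\lambda(\bk)\le-\gamma_0|\bk|^2$ near $\bk=0$, for some $\gamma_0>0$ that may depend on the wave.
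\end{itemize}

\begin{thm}[Sharp threshold]\label{narrow}
Consider a narrow family of period $P\in(0,\infty]$, and let $K_P$ be given by \eqref{KP}. Eventually the following statements hold.

\emph{(a)} Conditions (D1) and (D2) are satisfied for $\ell=0$.

\emph{(b)} If $\limsup\eps D^2<K_P$, the waves are diffusively stable.

\emph{(c)} If $\liminf\eps D^2>K_P$, then $\Re\lambda(0,\ell)>0$ for all sufficiently small $\ell\ne0$.
\end{thm}

\begin{proof}
By Lemma \ref{small}, Proposition \ref{dispersion} applies to all eigenvalues with $\Re\lambda\ge0$. It also applies to $\lambda(\bk)$ if, for each member of the family, we restrict $\bk$ to a sufficiently small neighbourhood of $0$.

The function $\Omega(0,\ell)=\kappa\coth(\kappa P/2)$ is concave in $\ell^2$, since $z\coth z=1+2\sum_{n\ge1}z^2/(z^2+n^2\pi^2)$. Its derivative with respect to $\ell^2$ at $0$ is $1/(JK_P)$. Both statements also hold for $P=\infty$. By \eqref{Omega},
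\[
\Omega(\nu,\ell)-\Omega(0,0)\le\frac{\ell^2}{JK_P}-\gamma\nu^2\,\mathbf 1_{\{|\ell|\le1\}} .
\]
Recall that $\eps^3D^2$ is comparable to $\eps W^2$. If $\ell=0$, or if $\limsup\eps D^2<K_P$, then \eqref{disp} gives $\Re\lambda\le-\gamma Q$ for $\bk\ne0$. This proves (a) and (b). For $\nu=0$ and $\ell\to0$, equation \eqref{disp} reads
\[
\Re\lambda=\eps^2\ell^2\Big(\frac{\eps D^2}{K_P}-1+o(1+\eps D^2)\Big),
\]
which proves (c).
\end{proof}

\section{Cases (i) and (ii) with superslow plateau: wide stripes}\label{s:wide}

In this section $P=\infty$.

\subsection{Stability on the line}

\begin{thm}\label{line}
For a family of type (ib) or (ii) and $\ell=0$, eventually the only spectrum in $\Re\lambda\ge0$ is an algebraically simple eigenvalue at $0$.
\end{thm}

\begin{proof}
Let $\cT(\lambda,0)\Psi=\iota Y$ with $\Re\lambda\ge0$, where either $\iota=0$ and $\Psi\neq0$, or $\iota=1$ and $\lambda=0$. By Lemma \ref{small}, $\lambda\to0$. Use \eqref{decomp}, and write $\tilde\Psi=(p,w,\sigma)$ and $\alpha=\iota+a\lambda$. Then
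\[
\cT(\lambda,0)\tilde\Psi=(\alpha+\lambda d\chi)Y-dZ .
\]
It suffices to show that eventually $\alpha=d=0$, since then $\tilde\Psi=0$ by Lemma \ref{border}.

Suppose not, and scale so that $|\alpha|+|\lambda d|+|d|/L=1$. Then $\tilde\Psi$ is bounded by Lemma \ref{border}, and \eqref{slowrel} becomes
\begin{align}
p&=\cR_{2v\rho}\big(2uv\rho\,\sigma/b+dZ_1\big)+o(1),\label{p1}\\
\sigma&=\cS_{H\rho+D\lambda}\Big(Hb\rho\,\frac pu+\Big(\frac{\alpha+\lambda d\chi}{c}-d\chi'\Big)g\Big)+o(1).\label{s1}
\end{align}
Ahead of the front $\rho=0$ and $g$ is negligible, so $\sigma_\diamond=0$. By \eqref{layerrel},
\begin{equation}\label{match}
\lim\alpha=-p_\diamond\,\partial_uc_\diamond(u_\diamond,B),\qquad
\lim(\alpha+\lambda d)=(p_\dagger\,\partial_uc_\diamond+\sigma_\dagger\,\partial_bc_\diamond)(u_\dagger,b_\dagger).
\end{equation}

\emph{Type (ib).} Fix $s\in(0,1)$. The kernel of $\cS_q$ has range $O(D)=o(L)$. By Lemma \ref{plateau}, the term containing $g$ in \eqref{s1} therefore contributes $o(1)$ on $[-L,-sL]$. On this interval, $|\sigma/b|\le\|p/u\|+o(1)$. Now \eqref{p1} gives
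\[
\|p/u\|\le(1-\gamma)\|p/u\|+O(s+|d|/L)+o(1).
\]
If $d/L\to0$, then $p\to0$ and $\sigma_\dagger=0$, since $s$ is arbitrary. In that case \eqref{match} contradicts the scaling. Hence $\eps d\to d_0\ne0$, so $\lambda=O(\eps)$ and $D\lambda\to0$.

We pass to the limit in the coordinate $x$, keeping the names $u,p,\chi,W$. On the plateau $b=b_2(u)$, where $b_2$ is defined by $g_+(u,b_2(u))=0$. By \eqref{derivs},
\[
\frac{db_2}{du}=\frac bu\,\frac{H\rho}{H\rho+B/b}<\frac bu .
\]
Therefore $v_+(u,b_2(u))$ and $m_2(u)=m_+(u,b_2(u))$ have positive derivatives. On the plateau the coefficients in \eqref{s1} are asymptotically constant on the scale $D$. So \eqref{Sformula} gives $\sigma=p\,db_2/du$ on $[-W,0)$ in the limit.

The limiting profile solves $u_{xx}=A(u-1)+m_2(u)\mathbf 1_{[-W,0]}$. The quantity $u_x^2-A(u-1)^2$ vanishes at $-W$ and at $0$, and has derivative $2m_2(u)u_x$ in between. Since $m_2>0$, we get $u_\diamond=u_\dagger=:u_*$.

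Let $\mathcal A=-\partial_x^2+A+\frac{dm_2}{du}\mathbf 1_{[-W,0]}$, and let $\Gamma$ be its Green's function, which is positive and symmetric. With $m_*=m_2(u_*)$ and Dirac masses $\delta_0,\delta_{-W}$,
\[
\mathcal Au_x=m_*(\delta_0-\delta_{-W}),\qquad \mathcal Ap=d_0(\chi_{xx}u_x+2\chi_xu_{xx}).
\]
Thus $\mathcal A(p+d_0\chi u_x)=-d_0m_*\delta_{-W}$. Evaluating at $0$ and $-W$ gives $p_\diamond=p_\dagger=-d_0m_*\Gamma(0,-W)$. Subtracting the relations \eqref{match}, we find
\[
\lim\frac\lambda\eps=-m_*\Gamma(0,-W)\,\frac{d}{du}\Big[c_\diamond(u,B)+c_\diamond(u,b_2(u))\Big]_{u=u_*}.
\]
The bracket equals $\sqrt{ku/2}\,\big(3v_+(u,B)+3v_+(u,b_2(u))-4/k\big)$. The second factor vanishes at $u_*$ by (H3), and has positive derivative. So $\lim\lambda/\eps<0$, a contradiction.

\emph{Type (ii).} Now $W\to\infty$, and $b$ is asymptotically constant on the scale $x$. At a diverging $x$-distance from both interfaces, local limits of $u$ inside $I$ are bounded entire solutions of $u_{xx}=A(u-1)+m_+(u,b)$. The right hand side increases with $u$. By the maximum principle, these limits equal its zero $u=\bar u(b)$, which is smooth in $b$. Outside $I$ the corresponding limits equal $1$. In particular $u_{xx}\to0$ on the support of $\chi'$, so $dZ_1\to0$.

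Let $\bar T=\lim L/(cD)$. On $0\le\tau\le\bar T$, the function $b$ converges to the solution $\bar b$ of
\[
\bar b_\tau=\bar g(\bar b):=g_+(\bar u(\bar b),\bar b),\qquad \bar b(0)=B,
\]
and $g\to\bar b_\tau$ in $L^1(0,\bar T)$. Since $\bar g(B)>0$, we have $\bar b_\tau>0$ on $[0,\bar T]$.

Suppose that $|D\lambda|\to\infty$, so that $d/L\to0$. The function $\sigma_1=(\alpha+\lambda d\chi)\bar b_\tau/(cD\lambda)$ tends to zero in $C^1([0,\bar T])$. On this interval,
\[
(\partial_\tau+1-Hv+H\rho+D\lambda)\sigma_1=(\alpha+\lambda d\chi)\bar b_\tau/c+o(1).
\]
Hence the term containing $g$ in \eqref{s1} contributes $o(1)$ on $I$. By \eqref{p1} and \eqref{contr}, $p$ and $\sigma$ tend to zero on $I$. Again \eqref{match} contradicts the scaling.

So $D\lambda\to\lambda_1$ and $d/(cD)\to d_1$. The third row of the equation shows that $\sigma$ is uniformly Lipschitz in $\tau$, and hence asymptotically constant on the scale $x$. Then \eqref{p1} and \eqref{contr} give the pointwise bound
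\begin{equation}\label{pointwise}
|p/u|\le|\sigma/b|+o(1).
\end{equation}
In particular $p_\diamond=0$. So $\alpha\to0$, and the scaling forces $d_1\ne0$.

For $0<\tau<\bar T$, local limits of $p$ solve $p_{xx}-(A+\partial_um_+)p=\sigma\,\partial_bm_+$ with constant coefficients. Thus $p=\sigma\,d\bar u/db$ there, and the limit of $\sigma$ solves
\[
\sigma_\tau=\Big(\frac{d\bar g}{db}(\bar b)-\lambda_1\Big)\sigma+d_1(\lambda_1\chi+\chi_\tau)\bar b_\tau,\qquad\sigma(0)=0 .
\]
The solution is $\sigma=d_1\chi\bar b_\tau$, so $\sigma_\dagger=d_1\bar b_\tau(\bar T)\ne0$. Divide the second relation in \eqref{match} by $\sigma_\dagger/b_\dagger$. Using \eqref{euler} and $c_\diamond(u_\dagger,b_\dagger)=-c_0$, we obtain
\[
\frac{c_0b_\dagger}{\bar b_\tau(\bar T)}\,\lambda_1=u_\dagger\,\partial_uc_\diamond(u_\dagger,b_\dagger)\Big(\frac{p_\dagger/u_\dagger}{\sigma_\dagger/b_\dagger}-1\Big)-\frac{c_0}2 .
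\]
By \eqref{pointwise}, the right hand side has real part at most $-c_0/2$. This contradicts $\Re\lambda\ge0$.
\end{proof}

\subsection{Instability in the plane}

\begin{thm}\label{wide}
For every wide family and $\ell=\eps^{-1/4}$, there is eventually an eigenvalue with $\Re\lambda\ge\gamma\eps$.
\end{thm}

\begin{proof}
It suffices to find, in every subsequence, a further subsequence with such eigenvalues. Let $\lambda=\eps z$, with $z$ in a compact subset of $\Re z>0$. Then $(\lambda,\ell)$ is admissible. For $(a,d)\in\mathbb C^2$, let $\tilde\Psi=(p,w,\sigma)$ and $\mu$ be the solution from Lemma \ref{border} with
\[
F=\eps^{-1}\Big[(a+d\chi)\big((\lambda+\ell^2)u',\,\Lambda v',\,\lambda Db'\big)-dZ\Big].
\]
Since $1/L\lesssim\eps$, we have $\|F\|_\ell\lesssim|a|+|d|$. Thus $(\mu_\diamond,\mu_\dagger)^\top=M(z)(a,d)^\top$, where the matrices $M(z)$ are analytic and locally uniformly bounded. If $M(z)(a,d)^\top=0$ and $(a,d)\ne0$, then $(a+d\chi)\Phi'+\eps\tilde\Psi$ is an eigenfunction, by \eqref{comm}. By Montel's theorem, $M\to M^0$ locally uniformly in $\Re z>0$ along a subsequence.

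For $0\le q\lesssim1$, the operator $\cR_{q+\ell^2}$ differs from convolution with $G_\ell$ by $O(\ell^{-4})$. The kernel $\ell^2G_\ell$ is an approximate identity, and $(a+d\chi)u_x$ is uniformly Lipschitz in $x$. So \eqref{slowrel} gives $p=-(a+d\chi)u_x+o(1)$. As before, $\sigma_\diamond=0$. By \eqref{layerrel} at the front, the first row of $M^0$ is
\[
(z_*-z,\ 0),\qquad z_*=\partial_uc_\diamond(u_\diamond,B)\lim u_x(0).
\]
By \eqref{ub}, (H2) and $\liminf W>0$, we have $z_*>0$.

It remains to show that $M^0_{22}\not\equiv0$. Take $(a,d)=(0,1)$ and real $z>0$. By \eqref{layerrel} and \eqref{slowrel},
\[
|M^0_{22}(z)+z|\le C+C\limsup\,z\,\big(\cS_{\eps Dz}|\chi g|\big)(-L),
\]
with $C$ independent of $z$. If $\eps D\ge\gamma$, the last term is bounded independently of $z$, by \eqref{Sformula}. If $\eps D\to0$, then $L/D\to\infty$, and the last term vanishes by Lemma \ref{plateau}. Hence $M^0_{22}(z)\ne0$ for large $z$.

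So $\det M^0=(z_*-z)M^0_{22}$ has an isolated zero at $z_*$. By Hurwitz's theorem there are eigenvalues $\lambda=\eps(z_*+o(1))$.
\end{proof}

\section{Nonlinear stability}\label{s:nonlin}

We now fix one wave $\Phi$, and constants may depend on it. In the variables $\mathbf U=(U,V,B+HS)$ and in the moving frame, \eqref{pde} reads
\[
\mathbf U_t=\mathbf D\Delta\mathbf U+\eps c\,\mathbf U_x+\mathbf F(\mathbf U),\qquad \mathbf D=\operatorname{diag}(1,\eps^2,0),
\]
with polynomial $\mathbf F$. The linearisation $\cL=\mathbf D\Delta+\eps c\partial_x+d\mathbf F(\Phi)$ generates a strongly continuous semigroup on $H^2$. Since the toxin does not diffuse, the parabolic results of \cite{JZ,Kap,dRS} do not apply as stated, and we give the argument. For pulses on the line, see also \cite{GLS}.

Let $X=L^1\cap H^2(\R^2)$. Put $r=1/4$ if $P=\infty$, and $r=1/2$ if $P<\infty$.

\begin{lem}\label{linear}
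Let $\Phi$ be diffusively stable. Then $e^{\cL t}=\Phi_x\,\mathbf s(t)+\tilde{\mathbf S}(t)$, where $\mathbf s(t)F$ is a smooth scalar function that vanishes for $t\le1$. For $\|F\|_X\le1$,
\begin{gather*}
\|\mathbf s(t)F\|_{H^2}\lesssim(1+t)^{-r},\qquad \|\nabla\mathbf s(t)F\|_{H^2}\lesssim(1+t)^{-3/4},\\
\|(\partial_t,\partial_x,\Delta)\mathbf s(t)F\|_{H^2}+\|\tilde{\mathbf S}(t)F\|_{H^2}\lesssim(1+t)^{r-3/2}.
\end{gather*}
If $P=\infty$, then $\mathbf s(t)F$ depends only on $y$, and its norms are taken over $\R$.
\end{lem}

\begin{proof}
Apply the Fourier transform in $y$ and, if $P<\infty$, the Bloch transform in $x$. For small $k_0$, let $\Pi$ be the projection onto the eigenspaces of $\lambda(\bk)$, $|\bk|\le k_0$.

We claim that the resolvent of $\cL$ on $\ker\Pi\subset H^2$ is uniformly bounded in $\Re\lambda\ge0$. For bounded $|\lambda|+\ell^2$, this follows from (D1) and continuity. For large $|\lambda|+\ell^2$, eliminate $\sigma$ by means of $\cS_{D\lambda}$, which is uniformly bounded on $L^2$ by Lemma \ref{slow}. What remains is a uniformly bounded perturbation of a diagonal second order operator whose inverse tends to zero. This gives the bound in $L^2$, and differentiating the equation gives it in $H^2$.

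The Gearhart--Pr\"uss theorem \cite{Pr} states that a semigroup on a Hilbert space decays exponentially if the resolvent of its generator is uniformly bounded on the right half plane. So $e^{\cL t}(1-\Pi)$ decays exponentially. The remaining part is
\[
e^{\cL t}\Pi F=\int_{|\bk|\le k_0}e^{\lambda(\bk)t+i\nu x/P+i\ell y}\,\Psi_\bk(x)\,\alpha_\bk(F)\,d\bk .
\]
Here $\Psi_\bk$ is analytic in $\bk$, $\Psi_0=\Phi_x$, and $|\alpha_\bk(F)|\lesssim\|F\|_{L^1}$ because the adjoint eigenfunctions are bounded. Define $\mathbf s(t)F$ by omitting $\Psi_\bk$ from this integral and multiplying by a smooth cutoff that vanishes for $t\le1$ and equals $1$ for $t\ge2$.

If $P=\infty$, the integral is one-dimensional, and $\lambda(\bk)$ and $\Psi_\bk-\Psi_0$ are $O(\ell^2)$. If $P<\infty$, it is two-dimensional, and both are $O(|\bk|)$. The estimates follow from (D2) and Parseval's identity.
\end{proof}

\begin{thm}[Nonlinear stability]\label{nonlin}
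\emph{(a)} Assume \eqref{region}, and let $P\in(0,\infty]$ and $K<K_P$. There is $D_0$ such that, for all $D\ge D_0$ and $0<\eps\le K/D^2$, system \eqref{pde} has a travelling stripe pattern $\Phi$ of period $P$ with the following property. If $E_0=\|\mathbf U(0)-\Phi\|_X$ is sufficiently small, then the solution is global, and there is a phase $\varphi(x,y,t)$ such that
\[
\|\mathbf U(t)-\Phi\|_{H^2(\R^2)}\lesssim E_0(1+t)^{-r},\qquad \|\mathbf U(t)-\Phi(x+\varphi)\|_{H^2(\R^2)}\lesssim E_0(1+t)^{r-3/2}.
\]

\emph{(b)} The pulses in a family of type (ia), (ib) or (ii) are eventually stable on $\R$ with asymptotic phase. That is, a small $H^2(\R)$ perturbation remains small, and the solution converges exponentially to a translate of the pulse.
\end{thm}

\begin{proof}
(a) Every sequence with $D\to\infty$ and $\eps D^2\le K$ has $\eps D\to0$. Lemma \ref{exist} and Theorem \ref{narrow}(b) therefore give $D_0$ and a diffusively stable wave $\Phi$.

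Write $\mathbf U=\Phi^\varphi+\mathbf w$, where the superscript denotes evaluation at $x+\varphi$. A direct calculation gives $(\partial_t-\cL)(\mathbf w+\Phi_x\varphi)=\mathcal N$, where
\begin{align*}
\mathcal N={}&\mathbf F(\Phi^\varphi+\mathbf w)-\mathbf F(\Phi^\varphi)-d\mathbf F(\Phi)\mathbf w-(\Phi_x^\varphi-\Phi_x)(\varphi_t-\eps c\varphi_x)\\
&+\mathbf D\big[(\Phi_x^\varphi-\Phi_x)\Delta\varphi+2(\Phi_{xx}^\varphi-\Phi_{xx})\varphi_x+\Phi_{xx}^\varphi|\nabla\varphi|^2\big].
\end{align*}
The perturbation $\mathbf U-\Phi$ exists as a mild $H^2$ solution for as long as it remains bounded. With $\mathbf w_0=\mathbf U(0)-\Phi$, define
\[
\varphi(t)=\mathbf s(t)\mathbf w_0+\int_0^t\mathbf s(t-s)\mathcal N(s)\,ds .
\]
Since $\mathbf s$ vanishes on $[0,1]$, this determines $\varphi$ recursively on unit time intervals. It is real, by the symmetry $\bk\mapsto-\bk$. Duhamel's formula then gives
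\[
\mathbf w(t)=\tilde{\mathbf S}(t)\mathbf w_0+\int_0^t\tilde{\mathbf S}(t-s)\mathcal N(s)\,ds .
\]
Let
\[
\Theta(t)=\sup_{s\le t}\Big[(1+s)^r\|\varphi\|_{H^2}+(1+s)^{3/4}\|\nabla\varphi\|_{H^2}+(1+s)^{3/2-r}\|(\mathbf w,\varphi_t,\varphi_x,\Delta\varphi)\|_{H^2}\Big].
\]
The space $H^2$ is an algebra, and for $P=\infty$ the derivatives of $\Phi$ decay exponentially. So, as long as $\Theta\le1$,
\[
\|\mathcal N\|_X\lesssim\|(\mathbf w,\varphi)\|_{H^2}\,\|(\mathbf w,\varphi_t,\varphi_x,\Delta\varphi)\|_{H^2}+\|\nabla\varphi\|_{H^2}^2\lesssim\Theta^2(1+t)^{-3/2}.
\]
For $0\le a\le3/2$ we have $\int_0^t(1+t-s)^{-a}(1+s)^{-3/2}ds\lesssim(1+t)^{-a}$. Lemma \ref{linear} therefore gives $\Theta\lesssim E_0+\Theta^2$. By continuity, $\Theta\lesssim E_0$ for all time if $E_0$ is small. This proves (a).

(b) By Theorems \ref{narrow}(a) and \ref{line}, the resolvent argument of Lemma \ref{linear} applies on $H^2(\R)$, with $\Pi$ the projection onto $\Phi_x$. Now $\mathbf s(t)F$ is a number that is constant for $t\ge2$, and $\|\tilde{\mathbf S}(t)\|\lesssim e^{-2\gamma_0t}$ on $H^2$ for some $\gamma_0>0$. Repeat the argument with $\varphi=\varphi(t)$ and
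\[
\Theta(t)=\sup_{s\le t}\big[|\varphi|+e^{\gamma_0s}(\|\mathbf w\|_{H^2}+|\varphi_t|)\big].
\]
Then $\|\mathcal N\|_{H^2}\lesssim\Theta^2e^{-\gamma_0t}$, and again $\Theta\lesssim\|\mathbf w_0\|_{H^2}$. So $\mathbf w$ decays and $\varphi$ converges, both exponentially.
\end{proof}

\section{Discussion}\label{s:disc}

We have shown that autotoxicity can sustain stable travelling bands of vegetation without a slope. It does so by limiting their width. The toxin kills the vegetation after a time of order $D$, so a narrow band has width $W\sim\eps D$. By \eqref{disp}, competition for water amplifies a long-wave bend at a rate of order $\eps W^2\ell^2$, while biomass diffusion damps it at rate $\eps^2\ell^2$. The critical width is therefore of order $\sqrt\eps$, the geometric mean of the diffusion lengths of biomass and water. Bands with a plateau are much wider than this, and their stability on the line does not carry over to the plane.

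Formula \eqref{KP} gives, to leading order, the zigzag boundary of the Busse balloon of narrow stripes in the $(P,\eps D^2)$-plane. The denominator $\coth z-z/\sinh^2z$ has derivative $2(z\coth z-1)/\sinh^2z>0$, and increases from $0$ to $1$. Hence $K_P$ decreases to $K_\infty$. Neighbouring bands stabilise each other, and as $D$ grows the solitary band loses stability first.

Several cases are not decided here. These are the borderlines $\eps D^2\to K_P$ and $H=H_*$, pulses that pass through the fold $u=4kb$, and periods that tend to zero with $\eps$. For $\eps\sim\delta$, Theorem \ref{wide} gives instability in the plane, but stability on the line remains open. Finally, the proofs use the bistable layers created by the carrying capacity. It would be interesting to know whether the model of \cite{Mar}, in which $k=0$, has a similar threshold.

\end{document}
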